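\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\mathcal H}
\newcommand{\cb}{\mathcal B}
\newcommand{\cp}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{{\bar\gamma}}
\newcommand{\dd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Two-sided density bounds for Gaussian RDEs]{Two-sided density bounds for differential equations driven by Gaussian rough paths}
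\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_t(z,y)$ be the density of a uniformly elliptic rough differential equation in $\R^n$, driven by a Gaussian process with variance $\sigma_t^2$. We prove that $-\log(\sigma_t^np_t(z,y))$ is half the squared Cameron--Martin control distance from $z$ to $y$, up to an error of lower order, uniformly in time, in space and in the size of the noise. This gives upper and lower bounds of Li--Yau type, in particular for fractional Brownian motion with any Hurst parameter in $(1/4,1)$. The range allowed for the index of non-determinism is optimal up to its endpoint. We also sharpen the upper bound of Gess, Ouyang and Tindel and remove its non-determinism assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given uniformly elliptic vector fields on $\R^n$ and $\eps\in(0,1]$, let $p^\eps_t(z,\cdot)$ be the density of the solution to
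\begin{equation}\label{eq:rde}
Z_t=z+\int_0^tV_0(Z_s)\,ds+\eps\sum_{i=1}^d\int_0^tV_i(Z_s)\,dX^i_s ,
\end{equation}
and write $p_t=p_t^1$. When $X$ is a Brownian motion, $p_t$ lies between two Gaussian kernels \cite{Ar,KS}. If distances are measured in the Riemannian metric of the equation, the constants in the two exponents can be taken arbitrarily close to each other, as in the estimates of Li and Yau \cite{LY}. These results depend on the Markov property, which is lost when $X$ is a general Gaussian rough path.

For a fractional Brownian motion with Hurst parameter $H>1/4$, parts of this picture have been recovered. Upper bounds for $p_t$ are given in \cite{BOT,BNOT}, and Varadhan's limit for fixed endpoints in \cite{BOZ}. For $H<1/2$ the upper bound has the Weibull exponent $1+2H$ of Cass, Litterer and Lyons \cite{CLL}, which cannot be increased in general \cite{BG}. Geng, Ouyang and Tindel \cite{GeOT} proved $p_t(z,y)\ge ct^{-nH}$ for small $t$ and $|y-z|\le t^H$, and listed a sharp lower bound as an open problem. Recently Boedihardjo, Geng and Wang \cite{BGW} obtained optimal general lower bounds for $\PP(|Z_1-z|>L)$. They showed that both exponents $2$ and $1+2H$ occur for elliptic systems, on either side of $H=1/2$. In particular, their examples conflict with the multidimensional Gaussian lower bound stated in \cite{BKT} for $H>1/2$. Thus no single function of $|y-z|$ describes the decay of $p_t$. It is proposed in \cite{BGW}, as a heuristic, that the decay is governed by the control distance
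\begin{equation}\label{eq:dist}
\dd_t(z,y)=\inf\big\{\|h\|:\ h\in\ch,\ \text{\eqref{eq:rde} with $h$ in place of $\eps X$ gives }Z_t=y\big\},
\end{equation}
where $(\ch,\|\cdot\|)$ is the Cameron--Martin space of $X$.

For general Gaussian noise the closest work is that of Gess, Ouyang and Tindel \cite{GOT}. They assume finite mixed $(1,\rho)$-variation of the covariance, sign conditions on the correlations of increments, and non-determinism. Their main estimate \cite[Theorem 3.4]{GOT} reads
\begin{equation}\label{eq:GOT}
p_t(z,y)\le\frac{c_1\eta_t^{n(n+2)}}{\kappa_t^n}\exp\Big(-\frac{|y-z|^{1+1/\rho}}{c_2\kappa_t^2}\Big),\qquad \eta_t=\frac{\kappa_t^2}{\sigma_t^2}\ge1,
\end{equation}
where $\sigma_t^2$ is the variance of $X^1_t$ and $\kappa_t^2$ is the mixed variation over $[0,t]^2$. They also prove that $\eps^2\log p_1^\eps(z,y)\to-\frac12\dd_1(z,y)^2$ for fixed $z$ and $y$.

Our main result (Theorem \ref{thm:main}) is the two-sided estimate
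\begin{equation}\label{eq:main}
\Big|\log\big((\eps\sigma_t)^np_t^\eps(z,y)\big)+\frac{\dd_t(z,y)^2}{2\eps^2}\Big|\le C\Big(1+\frac{\dd_t(z,y)}{\eps}\Big)^{1+\beta},
\end{equation}
with an explicit $\beta<1$ and one constant $C$ for all $t,\eps\in(0,1]$ and all $z,y\in\R^n$. In particular, for every $\delta>0$,
\begin{equation}\label{eq:LY}
\frac{1}{C_\delta\,\sigma_t^n}\,e^{-\frac{1+\delta}2\dd_t(z,y)^2}\le p_t(z,y)\le\frac{C_\delta}{\sigma_t^n}\,e^{-\frac{1-\delta}2\dd_t(z,y)^2}.
\end{equation}
This identifies the decay of the density for each elliptic system, including the constant in the exponent, and makes Varadhan's limit uniform and quantitative. It covers all the examples of \cite{GOT}, as well as fractional Brownian motion with $H>1/2$. It yields a global Gaussian lower bound on the density when $H\le 1/2$ (Corollary \ref{cor:gauss}), and it proves the principle of \cite{BGW} for elliptic equations (Corollary \ref{cor:tail}).

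Besides finite mixed variation, we work with two alternative conditions on $X$.

\noindent\emph{(i)} The sign conditions of \cite{GOT} (Hypothesis \ref{hyp:sign}). We show that they suffice, without any non-determinism, for a bound of type \eqref{eq:GOT} with the optimal prefactor $\sigma_t^{-n}$ (Theorem \ref{thm:upper}).

\noindent\emph{(ii)} Two-sided bounds on the variance of linear combinations of increments (Hypothesis \ref{hyp:quad}). No sign is imposed on correlations, and the lower bound is a non-determinism condition with some index $\alpha$. We prove \eqref{eq:main} when $\alpha<2/\rho$. For every $\alpha>2/\rho$ it can fail, even under all the assumptions of \cite{GOT} (Proposition \ref{prop:counter}). We do not decide the case $\alpha=2/\rho$, and we do not claim that our value of $\beta$ is optimal.

Section \ref{sec:prelim} fixes the hypotheses and collects the known results that we use. Section \ref{sec:upper} deals with upper bounds in terms of the Euclidean distance, and Section \ref{sec:two} with \eqref{eq:main}. Examples and the counterexample are in Section \ref{sec:appl}.

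\smallskip
\textbf{Notations:} The time horizon is $1$; any other finite horizon reduces to this one by a linear time change. For $I=[s,t]$ we write $|I|=t-s$ and $x_I=x_t-x_s$, and $\|x\|_{q;I}$ is the $q$-variation of $x$ on $I$. The volume of $B\subset\R^n$ is $|B|$. Positive constants $c,C$ may change from line to line. They may depend on the law of $X$, on the vector fields and on the exponents that we fix, but never on $t,\eps,z,y$.

\section{Preliminary material}\label{sec:prelim}

\subsection{Hypotheses}

Let $X$ be the coordinate process on the space $\Omega$ of continuous paths $[0,1]\to\R^d$ starting at $0$, under a centered Gaussian law $\PP$ with i.i.d.\ components. For intervals $I,J$ and $\rho\geq 1$ set
\[
R(I,J)=\EE[X^1_IX^1_J],\qquad\sigma_I^2=R(I,I),\qquad
\kappa_I^2=\sup\Big(\sum_k\Big(\sum_j|R(I_k,J_j)|\Big)^\rho\Big)^{1/\rho},
\]
where the supremum is over pairs of partitions $(I_k),(J_j)$ of $I$. We write $\sigma_t,\kappa_t$ when $I=[0,t]$. The following is assumed in the whole paper.

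\begin{hypothesis}\label{hyp:standing}
We have $\kappa_1<\infty$ for some $\rho\in[1,2)$. The vector fields $V_0,\dots,V_d$ are of class $C_b^\infty$, and the $n\times d$ matrix $V=(V_1,\dots,V_d)$ satisfies $VV^*\ge\lambda\,\mathrm{Id}$ on $\R^n$ for some $\lambda>0$.
\end{hypothesis}

The next two hypotheses are assumed only where stated.

\begin{hypothesis}\label{hyp:sign}
$R(I,J)\le0$ if $I$ and $J$ do not overlap, and $R(I,J)\ge0$ if $I\subset J$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:quad}
We have $\kappa_I^2\le C|I|^{1/\rho}$ for all $I$. Moreover, there is $\alpha\ge1$ such that for all finite families of non-overlapping intervals $I_k$ and all real $a_k$,
\begin{equation}\label{eq:quad}
c\sum_ka_k^2|I_k|^\alpha\le\Var\Big(\sum_ka_kX^1_{I_k}\Big)\le C\sum_ka_k^2|I_k|^{1/\rho}.
\end{equation}
\end{hypothesis}

\begin{remark}\label{rmk:nd}
The lower bound in \eqref{eq:quad} is a version of Berman's local non-determinism \cite{Be}. It implies the condition used in \cite{CHLT,GOT}, namely that the variance of $X^1_I$ given the increments outside $I$ is at least $c|I|^\alpha$. Conversely, that condition bounds the variance in \eqref{eq:quad} below by $c\max_ka_k^2|I_k|^\alpha$, and so gives the lower bound with index $\alpha+1$. The threshold $2/\rho$ also appears in \cite{CHLT}, in connection with smoothness of densities.
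\end{remark}

\subsection{Cameron--Martin space and rough path lift}

Let $\ch_1$ be the space of paths $h_s=\EE[X^1_s\zeta]$, where $\zeta$ is in the closed linear span of $X^1$, with norm $\|h\|=\|\zeta\|_{L^2}$. Then $\ch=\ch_1^d$. We denote its closed unit ball by $\cb$, and the Wiener integral of $h$ by $X(h)$. The Cameron--Martin formula states that for measurable $F\ge0$,
\begin{equation}\label{eq:CM}
\EE[F(X)]=\EE\big[F(X+h)\,e^{-X(h)-\|h\|^2/2}\big].
\end{equation}
We use the exponents
\[
\bg=\frac1{2\rho},\qquad\frac1q=\frac12+\bg,\qquad\gamma\in\Big(\frac14,\bg\Big),\qquad p=\frac1\gamma .
\]
Thus $1\le q<4/3$ and $1/p+1/q>1$. Under Hypothesis \ref{hyp:quad} with $\alpha<2/\rho$, we always take $\gamma>\alpha/4$.

In the next statement, (i) is from \cite{FGGR}, and (ii), (iii) are from \cite[Section 9.4 and Chapter 15]{FV}.

\begin{proposition}\label{prop:known}
\emph{(i)} $\|h\|_{q;I}\le C\kappa_I\|h\|$ for all $h\in\ch$.

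\noindent\emph{(ii)} There is a Borel set $\Omega_0\supset\ch$ of full measure, stable under scalar multiplication and under translation by $\ch$, whose elements lift to geometric $p$-rough paths by piecewise linear approximation. The lift of $w+h$ is the Young translation of the lift of $w$. If $\tn{w}_I$ denotes the homogeneous $p$-variation norm of the lift on $I$, then for some $C_0\ge1$,
\begin{equation}\label{eq:transl}
\tn{w+h}_I\le C_0\big(\tn{w}_I+\|h\|_{q;I}\big),\qquad w\in\Omega_0,\ h\in\ch.
\end{equation}

\noindent\emph{(iii)} $\EE\tn{X}_{[0,t]}^2\le C\kappa_t^2$. If $\kappa_I\le C|I|^{\bg}$ for all $I$, then $\sup_I\tn{X}_I/|I|^\gamma<\infty$ almost surely.
\end{proposition}

Inequality \eqref{eq:dirichlet} below is taken from \cite[Section 2.3]{GOT}. We will mostly use its dual form.

\begin{lemma}\label{lem:sign}
Assume Hypothesis \ref{hyp:sign}. For every partition $(I_k)$ of $[0,t]$,
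\begin{equation}\label{eq:dirichlet}
\Var\Big(\sum_ka_kX^1_{I_k}\Big)\ge\sum_ka_k^2\,R(I_k,[0,t]).
\end{equation}
If $\sigma_t>0$, then $\mm(I)=R(I,[0,t])/\sigma_t^2$ defines a non-atomic probability measure on $[0,t]$. For each $u\in L^2(\mm)$ there is $h\in\ch_1$ with $h_s=\int_0^su\,d\mm$ for $s\le t$ and $\|h\|\le\|u\|_{L^2(\mm)}/\sigma_t$.
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{eq:dirichlet} is $-\frac12\sum_{j,k}(a_j-a_k)^2R(I_j,I_k)\ge0$. The function $s\mapsto R([0,s],[0,t])$ is continuous and non-decreasing on $[0,t]$, which gives the claim on $\mm$. By \eqref{eq:dirichlet}, the linear form $\sum a_kX^1_{I_k}\mapsto\sum a_k\int_{I_k}u\,d\mm$ is well defined and has norm at most $\|u\|_{L^2(\mm)}/\sigma_t$. Riesz's theorem provides $h$.
\end{proof}

\subsection{Local estimates for the equation}

Let $\phi$ be the flow of $V_0$. For $w\in\Omega_0$ and $I=[s,s']$, let $\Psi_I(y;w)$ be the value at time $s'$ of the solution to $dY=V_0(Y)\,dv+\eps V(Y)\,dw$ with $Y_s=y$. We set $\Phi_t(w)=\Psi_{[0,t]}(z;w)$, so that
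\[
Z_t=\Phi_t(X),\qquad \dd_t(z,y)/\eps=\inf\{\|h\|:\Phi_t(h)=y\}.
\]
The map $(y,g)\mapsto\Psi_I(y;w+g)$ is $C^1$ on $\R^n\times\ch$ \cite[Chapter 11]{FV}. We write $\partial_g$ for its derivative in the direction $g\in\ch$. Furthermore $Z_t\in\mathbb D^\infty$, and its Malliavin derivative is given by these directional derivatives \cite{CF,In}.

\begin{lemma}\label{lem:local}
Let $\nu=\tn{w}_I+|I|\le\nu_0$. Then, with $C$ depending on $\nu_0$,
\begin{align}
|\Psi_I(y;w)-\phi_{|I|}(y)-\eps V(y)w_I|&\le C\eps\nu^2,\label{eq:euler}\\
|\partial_y\Psi_I(y;w)-\mathrm{Id}|&\le C\nu,\label{eq:jac}\\
|\partial_g\Psi_I(y;w)-\eps V(y)g_I|&\le C\eps\nu\|g\|_{q;I}.\label{eq:deriv}
\end{align}
\end{lemma}

\begin{proof}
Regard time as one more component of the driver, whose norm is then at most $C\nu$. By the a priori estimates of \cite[Chapters 10 and 11]{FV}, the solution $Y$, its Jacobian $J$ and $J^{-1}$ have $p$-variation at most $C\nu$ on $I$, uniformly in $\eps\le1$. This gives \eqref{eq:jac}. It also gives \eqref{eq:deriv}, by Young's inequality applied to $\partial_g\Psi_I=\eps\int_IJ_{s'}J_v^{-1}V(Y_v)\,dg_v$.

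The Euler estimate for the pair $(Y,\int V(Y)dw)$ shows that $\int_s^vV(Y)\,dw=V(y)w_{[s,v]}+O(\nu^2)$. Gronwall's lemma then yields $|Y_v-\phi_{v-s}(y)|\le C\eps\nu$ on $I$. Hence the drift terms of $Y$ and $\phi$ differ by at most $C\eps\nu|I|$, and \eqref{eq:euler} follows.
\end{proof}

\subsection{A set of typical paths}

Suppose first that Hypothesis \ref{hyp:quad} holds. For a partition $\cp=\{I_1,\dots,I_N\}$ of $[0,t]$ and $x\in\Omega$, let $\pi_\cp x$ be the element of least norm in $\ch$ with increments $x_{I_1},\dots,x_{I_N}$. Its squared norm is the quadratic form of the matrix $(R(I_j,I_k))^{-1}$, summed over the components. So \eqref{eq:quad} gives
\begin{equation}\label{eq:interp}
\|\pi_\cp x\|^2\le C\sum_k|x_{I_k}|^2|I_k|^{-\alpha}.
\end{equation}
The path $\pi_\cp X$ is the conditional expectation of $X$ given these increments. It is independent of $X-\pi_\cp X$, and $\|\pi_\cp X\|^2$ has the $\chi^2$ law with $dN$ degrees of freedom. If $\cp'$ refines $\cp$, then $\pi_\cp x$ is the orthogonal projection of $\pi_{\cp'}x$ on the range of $\pi_\cp$, and the two ranges are nested.

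Call $\cp$ \emph{dyadic} if it is obtained from $[0,t]$ by successive bisections. There are at most $4^{N-1}$ dyadic partitions with $N$ intervals, and each satisfies $\PP(\|\pi_\cp X\|^2>K^2N)\le2^{dN/2}e^{-K^2N/4}$.

By Proposition \ref{prop:known}(iii) and inner regularity, we can therefore fix $K$, independent of $t$, and a compact set $A=A_t\subset\Omega_0$ with $\PP(A)\ge1/2$, on which
\begin{equation}\label{eq:A1}
\tn{x}_{[0,t]}\le K\kappa_t,
\end{equation}
and on which, whenever Hypothesis \ref{hyp:quad} is assumed, we also have
\begin{equation}\label{eq:A2}
\tn{x}_I\le K|I|^\gamma\ \text{ for all }I,\qquad\|\pi_\cp x\|\le K\sqrt{\#\cp}\ \text{ for all dyadic }\cp.
\end{equation}
As in \cite{CLL}, we enlarge this set in the Cameron--Martin directions. The sets $E_r=A+r\cb$ are compact, and Borell's inequality \cite{Bo} gives
\begin{equation}\label{eq:borell}
\PP(X\notin E_r)\le e^{-r^2/2}.
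\end{equation}

\section{Upper bounds for the density}\label{sec:upper}

In this section we prove the following strengthening of \eqref{eq:GOT}.

\begin{theorem}\label{thm:upper}
Assume either Hypothesis \ref{hyp:sign}, or Hypothesis \ref{hyp:quad} with $\alpha<2/\rho$. If $\sigma_t>0$, then $Z_t$ has a smooth density, and with $\Delta=|y-\phi_t(z)|$,
\begin{equation}\label{eq:upper}
p_t^\eps(z,y)\le\frac C{(\eps\sigma_t)^n}\exp\Big(-\frac{\Delta^2\wedge\Delta^{1+1/\rho}}{C\eps^2\kappa_t^2}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The case $Z=z+\eps X$ shows that the condition $\sigma_t>0$ is necessary and that the prefactor is optimal. Since $\sigma_t^{-n}=\eta_t^{n/2}\kappa_t^{-n}$, \eqref{eq:upper} implies \eqref{eq:GOT} for $|y-z|\ge2(1\vee\|V_0\|_\infty)$. Near the diagonal, \eqref{eq:GOT} has to be modified when $\rho>1$ if its constants are to be uniform in $t$. Indeed, let $Z-z$ be a fractional Brownian motion with $H=1/(2\rho)$, and let $|y-z|=t^H$. Then $t^{nH}p_t(z,y)$ is constant, while the exponential in \eqref{eq:GOT} tends to $0$ with $t$. This explains the minimum in \eqref{eq:upper}.
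\end{remark}

\subsection{Global strategy}

The upper bounds of this section and of the next one both come from the following proposition. It turns \eqref{eq:borell} into a pointwise bound and keeps the constant $1/2$. Once it is proved, it only remains to locate the set $\Phi_t(E_r)$.

\begin{proposition}\label{prop:density}
Under the assumptions of Theorem \ref{thm:upper}, $Z_t$ has a smooth density, which is bounded by $C(\eps\sigma_t)^{-n}$. If $r\ge2$ and $y\notin\overline{\Phi_t(E_r)}$, then
\[
p_t^\eps(z,y)\le(\eps\sigma_t)^{-n}\exp\big(-r^2/2+Cr^q\big).
\]
\end{proposition}

Instead of integrating by parts, we will average \eqref{eq:CM} over shifts that act on a single short interval.

\subsection{Localized directions}

\begin{lemma}\label{lem:directions}
Under the assumptions of Theorem \ref{thm:upper}, fix $\theta\in(0,1)$. There is $C$ such that for every $m\ge2$ one can find at most $m^C$ pairs $(I,e)$, with $I\subset[0,t]$ and $e\in\ch_1$, which have the following properties.

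\noindent\emph{(i)} $\|e\|\le1$, $e_I\ge\sigma_tm^{-C}$, and $e$ is constant on each component of $[0,t]\setminus I$.

\noindent\emph{(ii)} Every $x\in E_{m+1}$ satisfies, for at least one of the pairs,
\begin{equation}\label{eq:pair}
\big(\tn{x}_I+|I|+\|e\|_{q;I}\big)\,\|e\|_{q;I}\le\theta\,e_I .
\end{equation}
\end{lemma}

\begin{proof}
Assume Hypothesis \ref{hyp:sign}. Divide $[0,t]$ into $L$ intervals of $\mm$-measure $1/L$. For each such $I$, let $e$ be given by Lemma \ref{lem:sign} with $u=\sigma_t\sqrt L\,\1_I$. Then $\|e\|\le1$, and $\|e\|_{q;I}=e_I=\sigma_t/\sqrt L$ because $e$ is monotone on $I$. For $x\in E_{m+1}$, superadditivity, \eqref{eq:transl} and \eqref{eq:A1} give $\sum_I(\tn{x}_I^p+|I|)\le Cm^p$. Hence the first factor in \eqref{eq:pair} is at most $CmL^{-1/p}$ for some $I$. It suffices to take $L=\lceil(Cm/\theta)^p\rceil$.

Under Hypothesis \ref{hyp:quad} one pair is enough. Let $I=[t-\ell,t]$ with $\ell=t\wedge m^{-C_1}$, and set
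\[
\zeta=X^1_t-\EE[X^1_t\mid X^1_s,\ s\le t-\ell],\qquad e_s=\EE[X^1_s\zeta]/\|\zeta\|_{L^2}.
\]
Then $\|e\|=1$, $e$ vanishes on $[0,t-\ell]$, and $e_I=\|\zeta\|_{L^2}\ge c\ell^{\alpha/2}$ by \eqref{eq:quad}. If $\ell=t$, then $e_I=\sigma_t$. Since $\sigma_t$ is bounded, (i) follows. The left side of \eqref{eq:pair} is at most $Cm\ell^{\gamma+\bg}$, by \eqref{eq:A2} and Proposition \ref{prop:known}. As $\gamma+\bg>\alpha/2$, (ii) holds when $C_1$ is large.
\end{proof}

\subsection{From tails to densities}

\begin{proof}[Proof of Proposition \ref{prop:density}]
\emph{Step 1: An expansion property.}
Let $x=x_0+h\in E_{m+1}$, with $x_0\in A$ and $\|h\|\le m+1$. The control $\tn{x_0}_J^p+\|h\|_{q;J}^q+|J|$ is at most $Cm^q$ on $J=[0,t]$. So any subinterval of $[0,t]$ splits into at most $Cm^q$ intervals on which the right side of \eqref{eq:jac}, with $w=x$, is at most $1/2$. It follows that
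\begin{equation}\label{eq:flow}
|\Psi_{[s',t]}(y_1;x)-\Psi_{[s',t]}(y_2;x)|\ge e^{-Cm^q}|y_1-y_2|,\qquad s'\le t .
\end{equation}

Suppose that $x$ satisfies \eqref{eq:pair} with $I=[s,s']$, and put $y'=\Phi_s(x)$. For $a\in\R^d$ with $|a|\le2$ we have
\[
\Phi_t(x+ea)=\Psi_{[s',t]}(f(a);x),\qquad f(a)=\Psi_I(y';x+ea).
\]
Since $e_I\le\|e\|_{q;I}$, the first factor in \eqref{eq:pair} is at most $1$. Thus \eqref{eq:deriv} applies and gives $|Df(a)-\eps e_IV(y')|\le C\theta\eps e_I$, with $C$ independent of $\theta$. We fix $\theta$ so that $C\theta\le\sqrt\lambda/2$. On the $n$-dimensional space $W=(\ker V(y'))^\perp$ we have $|V(y')a|\ge\sqrt\lambda|a|$. Together with \eqref{eq:flow}, this yields
\begin{equation}\label{eq:expand}
|\Phi_t(x+ea)-\Phi_t(x+ea')|\ge\eps\sigma_te^{-Cm^q}|a-a'|\qquad\text{if }|a|,|a'|\le2,\ a-a'\in W.
\end{equation}

\emph{Step 2: Smoothness.}
By \eqref{eq:expand} and $\|ea\|\le|a|$, the smallest eigenvalue of the Malliavin matrix of $Z_t$ is at least $(\eps\sigma_t)^2e^{-Cm^q}$ on $E_{m+1}$. As $q<2$, \eqref{eq:borell} shows that its inverse has moments of all orders. Hence $Z_t$ has a smooth density \cite[Section 2.1]{Nu}.

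\emph{Step 3: Averaging.}
Let $B\subset\R^n$ be a ball. For $x$ as in Step 1, \eqref{eq:expand} and Fubini's theorem along $W$ give
\begin{equation}\label{eq:slice}
\Leb\{a:\ |a|\le2,\ \Phi_t(x+ea)\in B\}\le|B|(\eps\sigma_t)^{-n}e^{Cm^q}.
\end{equation}
Let $S\subset E_{m+1}$ be a Borel set whose elements satisfy \eqref{eq:pair} for one fixed pair, and let $\xi=(X^i(e))_{i\le d}$. By \eqref{eq:CM}, for $|a|\le1$,
\[
\PP(Z_t\in B,\,X\in S)\le\EE\big[\1_B(\Phi_t(X+ea))\,\1_S(X+ea)\,e^{|\xi|}\big].
\]
Average over $|a|\le1$. For a given $X$ the integrand vanishes identically unless $X+ea_0\in S$ for some $|a_0|\le1$. In that case \eqref{eq:slice} applies to $x=X+ea_0$. Therefore
\begin{equation}\label{eq:average}
\PP(Z_t\in B,\,X\in S)\le|B|(\eps\sigma_t)^{-n}e^{Cm^q}\,\EE\big[e^{|\xi|}\1_{S+\cb}(X)\big].
\end{equation}
If $S$ is disjoint from $E_m$, then $S+\cb$ is disjoint from $E_{m-1}$. The last expectation is then at most
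\[
e^m\,\PP(X\notin E_{m-1})+\EE\big[e^{|\xi|}\1_{|\xi|>m}\big]\le e^{-m^2/2+Cm},
\]
because $\xi$ has independent components of variance at most $1$. Summing over the pairs, we get
\[
\PP(Z_t\in B,\,X\in E_{m+1}\setminus E_m)\le|B|(\eps\sigma_t)^{-n}e^{-m^2/2+Cm^q}.
\]
If $B$ does not meet $\Phi_t(E_r)$, the sum over $m=r,r+1,\dots$ gives $\PP(Z_t\in B)\le|B|(\eps\sigma_t)^{-n}e^{-r^2/2+Cr^q}$. Letting $B$ shrink to $y$ proves the second bound. For the uniform bound, take $r=2$ and estimate the contribution of $E_2$ by \eqref{eq:average} with $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $r\ge2$ and $b=r\eps\kappa_t$. We claim that
\begin{equation}\label{eq:range}
|\Phi_t(x)-\phi_t(z)|\le C_1(b\vee b^q),\qquad x\in E_r.
\end{equation}
Write $x=x_0+h$ with $x_0\in A$ and $\|h\|\le r$. The solution is unchanged if $(\eps,x)$ is replaced by $(b,x/(r\kappa_t))$, and $\tn{x/(r\kappa_t)}_{[0,t]}\le C$. So \eqref{eq:range} follows from \eqref{eq:euler} if $b\le1$. If $b>1$, split $[0,t]$ into at most $Cb^q$ intervals with $\|\eps h\|_{q;I}\le1$. On each of them $\tn{\eps x}_I\le C$, so the solution moves by at most $C$. Since $|\phi_t(z)-z|\le C$, this proves \eqref{eq:range}.

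Now define $r\ge0$ by $C_1(b\vee b^q)=\Delta/2$. As $2/q=1+1/\rho$, we have $r^2\ge c(\Delta^2\wedge\Delta^{1+1/\rho})/(\eps\kappa_t)^2$. If $r\ge2$, then $y\notin\overline{\Phi_t(E_r)}$, and the second bound of Proposition \ref{prop:density} gives \eqref{eq:upper}. If $r<2$, the uniform bound suffices.
\end{proof}

\section{Two-sided bounds and Varadhan estimate}\label{sec:two}

Throughout this section Hypothesis \ref{hyp:quad} holds with $\alpha<2/\rho$. The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:standing} and \ref{hyp:quad}, with $\alpha<2/\rho$, and let
\[
\frac2{2+2/\rho-\alpha}<\beta<1.
\]
Then $\dd_t$ is finite, and there is $C$ such that for all $t,\eps\in(0,1]$ and $z,y\in\R^n$, with $D=\dd_t(z,y)/\eps$,
\[
\frac{e^{-D^2/2-C(1+D)^{1+\beta}}}{(\eps\sigma_t)^n}\le p_t^\eps(z,y)\le\frac{e^{-D^2/2+C(1+D)^{1+\beta}}}{(\eps\sigma_t)^n}.
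\]
\end{theorem}

This is \eqref{eq:main}. It implies \eqref{eq:LY}, as well as the quantitative Varadhan estimate
\[
\big|\eps^2\log p_t^\eps(z,y)+\tfrac12\dd_t(z,y)^2\big|\le C\eps^{1-\beta}(1+\dd_t(z,y))^{1+\beta}+n\eps^2|\log(\eps\sigma_t)|.
\]

\subsection{Global strategy}

We have to compare the solutions driven by $h$ and by $x+h$, where $x$ is typical and $r=\|h\|$ is large. These solutions need not be close, since the flow can amplify errors by a factor $e^{Cr^q}$. We therefore cancel each error on the interval where it is created.

On an interval where the driver has size $O(|I|^\gamma)$, its increment determines the solution up to $O(\eps|I|^{2\gamma})$. By \eqref{eq:interp}, this increment can be changed by $|I|^{\alpha/2}\gg|I|^{2\gamma}$ at unit cost. We will show that $N\ll r^2$ such intervals suffice. All errors can then be removed by a correction of norm $O(\sqrt N)\ll r$.

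We fix $\gamma\in(\alpha/4,\bg)$ so close to $\alpha/4$ that
\[
\beta_0:=\frac1{1+\tau}<\beta,\qquad\text{where }\tau=2(\bg-\gamma).
\]
To a partition $\{I_1,\dots,I_N\}$ of $[0,t]$, with $I_k=[t_{k-1},t_k]$, we attach the weights
\[
s_k=|I_k|^{\alpha/2}\ \text{ if }N\ge2,\qquad s_1=\sigma_t\ \text{ if }N=1.
\]
Set $s_*=\min_ks_k$ and $s^*=\max_ks_k$. By \eqref{eq:quad}, $s_k\ge c|I_k|^{\alpha/2}$ and $s_*\le C\sigma_t$ in both cases.

\subsection{Interpolation in the Cameron--Martin space}

For $g\in\ch$ define the local energy
\[
\mu_g(I)=\sup\sum_j|g_{J_j}|^2|J_j|^{-1/\rho},
\]
the supremum being over partitions $(J_j)$ of $I$. Note that $g\mapsto\mu_g(I)^{1/2}$ is a seminorm.

\begin{lemma}\label{lem:energy}
For non-overlapping intervals $I_k$ we have $\sum_k\mu_g(I_k)\le C\|g\|^2$. Moreover, $\|g\|_{q;I}\le|I|^{\bg}\mu_g(I)^{1/2}$.
\end{lemma}

\begin{proof}
For non-overlapping $J_j$, the upper bound in \eqref{eq:quad} gives $\sum_ja_jg^i_{J_j}\le C\|g^i\|(\sum_ja_j^2|J_j|^{1/\rho})^{1/2}$. The choice $a_j=g^i_{J_j}|J_j|^{-1/\rho}$ proves the first claim. The second is H\"older's inequality, since $q/2+q\bg=1$.
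\end{proof}

The interpolant of least norm might concentrate its energy in a few intervals. The next lemma provides one that does not.

\begin{lemma}\label{lem:spread}
Let $\{I_1,\dots,I_N\}$ be a partition of $[0,t]$, and let $b_k\in\R^d$ satisfy $|b_k|\le s_k$. Then there is $g\in\ch$ such that $\|g\|\le C\sqrt N$ and, for every $k$,
\[
g_{I_k}=b_k,\qquad\|g\|_{q;I_k}\le C|I_k|^{\bg}.
\]
\end{lemma}

\begin{proof}
If $N=1$, the path $g_s=b_1\EE[X^1_sX^1_t]/\sigma_t^2$ has norm at most $1$ and is suitable. Let $N\ge2$.

\emph{Step 1: Localization.}
For $S\subset\{1,\dots,N\}$ there is $g^S\in\ch$ with $\|g^S\|^2\le C\,\#S$, which has increment $b_k$ on $I_k$ for $k\in S$ and is constant on the other $I_k$. Indeed, divide each of the other intervals into $2^m$ equal parts, prescribe zero increments on those parts, and use \eqref{eq:interp}. Any weak limit point as $m\to\infty$ has the required properties, because point evaluations are continuous on $\ch$ and its elements are continuous paths.

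\emph{Step 2: Weighted energies.}
Let $(\omega_k)$ be a probability vector. Put
\[
S_0=\{k:N\omega_k\le1\},\qquad S_j=\{k:2^{j-1}<N\omega_k\le2^j\}\quad(j\ge1),
\]
and $g=\sum_jg^{S_j}$. Since $\#S_j\le2^{1-j}N$, the path $g$ belongs to the convex set
\[
\mathcal K=\{g\in\ch:\ \|g\|\le C_1\sqrt N,\ g_{I_k}=b_k\text{ for all }k\},
\]
where $C_1$ does not depend on $\omega$. For $k\in S_j$ we have $\mu_g(I_k)=\mu_{g^{S_j}}(I_k)$. So Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:weighted}
\sum_k\omega_k\mu_g(I_k)\le C_2\sum_j\frac{2^j}N\,\#S_j\le3C_2 .
\end{equation}

\emph{Step 3: Separation.}
Consider the set of $v\in\R^N$ for which some $g\in\mathcal K$ has $\mu_g(I_k)\le v_k$ for all $k$. It is convex and non-empty. If it missed $(-\infty,4C_2)^N$, a separating hyperplane would give a probability vector $\omega$ with $\sum_k\omega_k\mu_g(I_k)\ge4C_2$ for all $g\in\mathcal K$. This contradicts \eqref{eq:weighted}. Hence some $g\in\mathcal K$ has $\max_k\mu_g(I_k)<4C_2$, and Lemma \ref{lem:energy} concludes the proof.
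\end{proof}

\subsection{Adapted partitions}

We need a partition on whose intervals both $h$ and $\pi_\cp x$ are small. The second path changes each time the partition is refined. We deal with this by the dyadic block argument of Rademacher and Menshov.

\begin{lemma}\label{lem:partition}
Fix $\ell_0\in(0,1]$. For all $r\ge2$, $x\in A$ and $h\in r\cb$, there is a dyadic partition $\cp$ of $[0,t]$ with $N\le Cr^{2\beta_0}$ intervals such that
\begin{equation}\label{eq:adapted}
|I|\le\ell_0,\qquad\|h\|_{q;I}\le|I|^\gamma,\qquad\|\pi_\cp x\|_{q;I}\le|I|^\gamma\qquad\text{for all }I\in\cp.
\end{equation}
If $N\ge2$, then in addition $|I|\ge r^{-C}$ for all $I\in\cp$.
\end{lemma}

\begin{proof}
Start from $\cp_1=\{[0,t]\}$. Given $\cp_j$, let $g_j=\pi_{\cp_j}x$. If some $I\in\cp_j$ satisfies
\[
|I|>\ell_0\qquad\text{or}\qquad\mu_h(I)+\mu_{g_j}(I)>|I|^{-\tau},
\]
bisect one such interval to obtain $\cp_{j+1}$. Otherwise stop; then \eqref{eq:adapted} holds by Lemma \ref{lem:energy}.

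Suppose that the procedure has reached $\cp_N$, and put $g_0=0$. The differences $g_j-g_{j-1}$ are orthogonal. Each $g_j$ with $j\le N$ is a sum of at most $L=1+\lfloor\log_2N\rfloor$ distinct blocks $g_{(i+1)2^m}-g_{i2^m}$, where $0\le m<L$ and $(i+1)2^m\le N$. Thus $\max_{j\le N}\mu_{g_j}(I)$ is at most $L$ times the sum of the energies on $I$ of all the blocks. For fixed $m$, the squared norms of the blocks add up to at most $\|g_N\|^2$, and $\|g_N\|^2\le K^2N$ by \eqref{eq:A2}. By Lemma \ref{lem:energy}, every non-overlapping family of intervals therefore satisfies
\begin{equation}\label{eq:Q}
\sum_I\Big(\mu_h(I)+\max_{j\le N}\mu_{g_j}(I)\Big)\le Q:=C\big(r^2+N\log^2(2N)\big).
\end{equation}

So far $N-1$ distinct dyadic intervals have been bisected. At most $2/\ell_0$ of them are longer than $\ell_0$. By \eqref{eq:Q}, at most $\min(\ell^{-1},Q\ell^\tau)$ of them have a given length $\ell\le\ell_0$. Summing over the lengths $\ell=t2^{-m}$, we obtain
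\[
N\le C+CQ^{\beta_0}\le Cr^{2\beta_0}+C\big(N\log^2(2N)\big)^{\beta_0}.
\]
As $\beta_0<1$, this forces $N\le Cr^{2\beta_0}$. In particular the procedure stops, and $Q\le Cr^2$. Finally, every bisected interval has $|I|>\ell_0$ or $|I|^{-\tau}<Q$, which gives the last claim.
\end{proof}

\subsection{Steering the solution}

Set $K_0=C_0(K+1)$ and $K_1=C_0(K_0+2)$. We say that $w\in\Omega_0$ is \emph{small} for a partition $\cp$ if $\tn{w}_I\le K_1|I|^\gamma$ for all $I\in\cp$. Given points $\bar y_0=z,\bar y_1,\dots,\bar y_N$, the \emph{defect} of $w$ is
\[
\operatorname{def}(w)=\max_k\frac{|\bar y_k-\phi_{|I_k|}(\bar y_{k-1})-\eps V(\bar y_{k-1})w_{I_k}|}{\eps s_k}.
\]
It depends on $w$ only through the increments $w_{I_k}$.

\begin{proposition}\label{prop:steer}
There are $\ell_0,c_0>0$ such that the following holds for each partition of $[0,t]$ into $N$ intervals of length at most $\ell_0$.

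\noindent\emph{(i)} If $w$ is small and $\bar y_k=\Phi_{t_k}(w)$ for all $k$, then $\operatorname{def}(w)\le1/8$.

\noindent\emph{(ii)} Let $\bar y_1,\dots,\bar y_N$ be arbitrary and let $U=[-1,1]^{nN}$. There is a polynomial map $G:U\to\ch$, with values in the convex hull of $2^{nN}$ elements $g_v$ of norm at most $C\sqrt N$, with the following property. For every small $w$ with $\operatorname{def}(w)\le1/4$, the image of $u\mapsto\Phi_t(w+G(u))$ contains the ball $B(\bar y_N,c_0\eps s_*)$, and for each Borel subset $B$ of this ball,
\begin{equation}\label{eq:volume}
\Leb\{u\in U:\Phi_t(w+G(u))\in B\}\ge\frac{|B|}{(\eps s_*)^n}\Big(\frac{c\,s_*}{s^*\sqrt N}\Big)^{nN}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The map $G$.}
Let $M_k=V^*(VV^*)^{-1}(\bar y_{k-1})$, a bounded right inverse of $V(\bar y_{k-1})$. Write $u=(u_1,\dots,u_N)$ with $u_k\in[-1,1]^n$, and let $u^i$, $i\le nN$, be the scalar coordinates. For each vertex $v$ of $U$, Lemma \ref{lem:spread} provides, after multiplication by a constant, a path $g_v$ with increments $s_kM_kv_k$. Define
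\[
G(u)=\sum_v\Big(\prod_{i=1}^{nN}\frac{1+u^iv^i}2\Big)g_v .
\]
This is a convex combination of the $g_v$, and
\begin{equation}\label{eq:G}
G(u)_{I_k}=s_kM_ku_k,\qquad\|G(u)\|_{q;I_k}\le C|I_k|^{\bg}.
\end{equation}
If $w$ is small, then both $w$ and $w+G(u)$ have $\nu\le C|I_k|^\gamma$ on $I_k$, where $C$ does not depend on $\ell_0$. Since $2\gamma>\alpha/2$, we can fix $\ell_0$ so that the right side of \eqref{eq:euler} is at most $\eps s_k/8$ for these drivers. This proves (i).

\emph{Step 2: Hitting prescribed points.}
Put $\Psi_k(y,u)=\Psi_{I_k}(y;w+G(u))$. Let $y_0=z$, and let $|y_k-\bar y_k|\le c_0\eps s_*$ for $1\le k\le N$. Define continuous functions $\vartheta_k$ on $U$ by
\[
\Psi_k(y_{k-1},u)-y_k=\eps s_k\big(u_k+\vartheta_k(u)\big).
\]
By \eqref{eq:jac}, replacing $y_{k-1},y_k$ with $\bar y_{k-1},\bar y_k$ changes the left side by at most $Cc_0\eps s_*$. Step 1 and the bound on the defect then give $|\vartheta_k|\le Cc_0+\frac18+\frac14$, which is at most $1$ for small $c_0$. By Brouwer's theorem, $-\vartheta:U\to U$ has a fixed point. At that point $\Psi_k(y_{k-1},u)=y_k$ for every $k$. Hence the image of the $C^1$ map
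\[
F=(F_1,\dots,F_N),\qquad F_k(u)=\Phi_{t_k}(w+G(u)),
\]
contains $\prod_kB(\bar y_k,c_0\eps s_*)$.

\emph{Step 3: The Jacobian.}
With $F_0=z$, differentiating $F_k(u)=\Psi_k(F_{k-1}(u),u)$ gives
\[
DF_k-\partial_y\Psi_k\,DF_{k-1}=\partial_u\Psi_k.
\]
So $DF$ has the same determinant as the matrix with block rows $\partial_u\Psi_k$. Each $\partial G/\partial u^i$ is half the difference of two values of $G$. By \eqref{eq:G} and \eqref{eq:deriv}, the entries of $\partial_u\Psi_k$ are thus bounded by $C\eps(s_k+|I_k|^{\gamma+\bg})\le C\eps s^*$. Hadamard's inequality yields $|\det DF|\le(C\eps s^*\sqrt N)^{nN}$.

Let $E$ be the set in \eqref{eq:volume}. By Step 2, $F(E)$ contains $\prod_{k<N}B(\bar y_k,c_0\eps s_*)\times B$. The inequality $\Leb F(E)\le\int_E|\det DF|$ now gives \eqref{eq:volume}.
\end{proof}

\subsection{Estimates for the density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
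We use Lemma \ref{lem:partition} with the $\ell_0$ of Proposition \ref{prop:steer}.

\emph{Step 1: The distance is finite.}
Take $N$ equal intervals, $w=0$ and $\bar y_k=z+k(y-z)/N$. For fixed $t,\eps,z,y$ the defect is $O(N^{\alpha/2-1})$, and $\alpha<2$. For large $N$, Proposition \ref{prop:steer}(ii) gives $u$ with $\Phi_t(G(u))=y$.

\emph{Step 2: Upper bound.}
We claim that for $r\ge2$,
\begin{equation}\label{eq:inclusion}
y\in\overline{\Phi_t(E_r)}\quad\Longrightarrow\quad D\le r+C_1r^{\beta_0}.
\end{equation}
Let $x\in A$ and $h\in r\cb$. Take $\cp$ from Lemma \ref{lem:partition}, and set $\bar y_k=\Phi_{t_k}(x+h)$. By \eqref{eq:transl}, \eqref{eq:A2} and \eqref{eq:adapted}, both $x+h$ and $w=h+\pi_\cp x$ are small. They have the same increments along $\cp$, so $\operatorname{def}(w)\le1/8$ by Proposition \ref{prop:steer}(i). By part (ii), each point of $B(\Phi_t(x+h),c_0\eps s_*)$ is of the form $\Phi_t(w+G(u))$. Here $w+G(u)$ belongs to $\ch$, and
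\[
\|w+G(u)\|\le r+K\sqrt N+C\sqrt N\le r+C_1r^{\beta_0}.
\]
Since $s_*\ge\sigma_t\wedge r^{-C}$ whatever $x$ and $h$ are, \eqref{eq:inclusion} follows.

If $D$ exceeds a suitable constant, then $r=D-2C_1D^{\beta_0}\ge2$, and \eqref{eq:inclusion} shows that $y\notin\overline{\Phi_t(E_r)}$. Proposition \ref{prop:density} gives
\[
(\eps\sigma_t)^np_t^\eps(z,y)\le\exp\big(-D^2/2+2C_1D^{1+\beta_0}+CD^q\big).
\]
This is the upper bound, because $q<4/3$ and $\beta>2/3$. For smaller $D$ we use the uniform bound of Proposition \ref{prop:density}.

\emph{Step 3: A favorable event.}
Let $r=D+2$ and choose $h\in r\cb$ with $\Phi_t(h)=y$. As $x$ ranges over $A$, Lemma \ref{lem:partition} produces at most $4^{N_r}$ partitions, where $N_r=Cr^{2\beta_0}$. If $\cp$ is the partition produced for $x$, then by \eqref{eq:transl} the path $x$ belongs to
\[
\Omega_1(\cp)=\{x\in\Omega_0:\ \tn{x-\pi_\cp x}_I\le K_0|I|^\gamma\text{ for all }I\in\cp\}.
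\]
So one of these partitions has $\PP(\Omega_1(\cp))\ge4^{-N_r}/2$. We fix it, and write $\Omega_1=\Omega_1(\cp)$ and $N=\#\cp\le N_r$. The last claim of Lemma \ref{lem:partition} if $N\ge2$, and the definition of $s_1$ if $N=1$, show that
\begin{equation}\label{eq:ratios}
s^*\le r^Cs_*,\qquad\sigma_{I_k}\le r^Cs_k .
\end{equation}

Let $\Omega_2=\{x:\|\pi_\cp x\|\le r^{-C_2}\}$. Note that $|x_{I_k}|=|(\pi_\cp x)_{I_k}|\le\sigma_{I_k}\|\pi_\cp x\|$. By \eqref{eq:ratios} and Proposition \ref{prop:known}(i), we can fix $C_2$ so that on $\Omega_2$,
\begin{equation}\label{eq:omega2}
\|V\|_\infty|x_{I_k}|\le s_k/8,\qquad\|\pi_\cp x\|_{q;I_k}\le|I_k|^\gamma .
\end{equation}
The $\chi^2$ law gives $\PP(\Omega_2)\ge(cr^{-C_2}/\sqrt N)^{dN}\ge r^{-CN}$. The events $\Omega_1$ and $\Omega_2$ are independent, as the first depends only on $x-\pi_\cp x$. Thus, with $M=CN_r\log r$ and $C$ large,
\[
\PP(\Omega_1\cap\Omega_2)\ge2e^{-M},\qquad2^{nN}\le e^M.
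\]

Put $\bar y_k=\Phi_{t_k}(h)$, so that $\bar y_N=y$, and let $G$ be the corresponding map. It is not random. We have $\|h+g_v\|\le r':=r+C\sqrt N$ for all $v$. Hence the event
\[
\Omega_3=\Big\{\max_vX(h+g_v)\le2r'\sqrt M\Big\}
\]
fails with probability at most $2^{nN}e^{-2M}\le e^{-M}$. The event $\Omega_*=\Omega_1\cap\Omega_2\cap\Omega_3$ therefore has probability at least $e^{-M}$.

\emph{Step 4: Lower bound.}
Let $x\in\Omega_*$. The path $x+h=(x-\pi_\cp x)+(\pi_\cp x+h)$ is small, by \eqref{eq:transl}, \eqref{eq:adapted} and \eqref{eq:omega2}. Since $h$ is small, $\operatorname{def}(h)\le1/8$, and so $\operatorname{def}(x+h)\le1/4$ by \eqref{eq:omega2}. Thus \eqref{eq:volume} holds with $w=x+h$. Also, $X(h+G(u))\le2r'\sqrt M$ on $\Omega_*$ for all $u$, by convexity.

Apply \eqref{eq:CM} with the shift $h+G(u)$ and average over $u\in U$. For Borel $B\subset B(y,c_0\eps s_*)$ we obtain
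\begin{align*}
\PP(Z_t\in B)&\ge2^{-nN}e^{-r'^2/2-2r'\sqrt M}\,\EE\Big[\1_{\Omega_*}\Leb\{u\in U:\Phi_t(X+h+G(u))\in B\}\Big]\\
&\ge\frac{|B|}{(\eps s_*)^n}\exp\big(-r'^2/2-2r'\sqrt M-CM\big),
\end{align*}
where we used \eqref{eq:volume} and \eqref{eq:ratios}. Since $r'\le D+Cr^{\beta_0}$, $M\le Cr^{2\beta_0}\log r$ and $\beta_0<\beta$, this gives
\begin{equation}\label{eq:lowerball}
\PP(Z_t\in B)\ge\frac{|B|}{(\eps s_*)^n}\exp\big(-D^2/2-C(1+D)^{1+\beta}\big).
\end{equation}
We conclude by letting $B$ shrink to $y$, since the density is continuous and $s_*\le C\sigma_t$.
\end{proof}

We end this section with two consequences. The first is a Gaussian lower bound to accompany \eqref{eq:upper}.

\begin{corollary}\label{cor:gauss}
If Hypothesis \ref{hyp:sign} also holds, then for all $t,\eps\in(0,1]$ and $z,y\in\R^n$,
\[
p_t^\eps(z,y)\ge\frac c{(\eps\sigma_t)^n}\exp\Big(-\frac{C|y-\phi_t(z)|^2}{\eps^2\sigma_t^2}\Big).
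\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to prove the following bound, for which we use only Hypothesis \ref{hyp:sign} and $\sigma_t>0$:
\begin{equation}\label{eq:dbound}
\dd_t(z,y)\le C|y-\phi_t(z)|/\sigma_t.
\end{equation}
Let $b=\phi_{-t}(y)-z$, so that $|b|\le C|y-\phi_t(z)|$. Put $z_s=z+\mm([0,s])b$ and $Y_s=\phi_s(z_s)$. Then $Y_0=z$, $Y_t=y$, and
\[
dY_s=V_0(Y_s)\,ds+V(Y_s)u_s\,\mm(ds),\qquad u_s=V^*(VV^*)^{-1}(Y_s)\,D\phi_s(z_s)\,b .
\]
Since $|u_s|\le C|b|$, Lemma \ref{lem:sign} yields \eqref{eq:dbound}.
\end{proof}

\begin{corollary}\label{cor:tail}
For $L>0$ let $D_L=\inf\{\dd_t(z,y)/\eps:\ |y-z|\ge L\}$. Under the assumptions of Theorem \ref{thm:main},
\[
\big|\log\PP(|Z_t-z|\ge L)+\tfrac12D_L^2\big|\le C(1+D_L)^{1+\beta}.
\]
\end{corollary}

\begin{proof}
The upper bound is trivial for bounded $D_L$. For large $D_L$, \eqref{eq:inclusion} shows that the event is disjoint from $E_r$ with $r=D_L-2C_1D_L^{\beta_0}$, and \eqref{eq:borell} applies. For the lower bound, choose $y$ with $|y-z|\ge L$ and $D\le D_L+1$. Apply \eqref{eq:lowerball} to the half of the ball $B(y,c_0\eps s_*)$ that faces away from $z$.
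\end{proof}

\section{Applications}\label{sec:appl}

We first give a criterion for Hypothesis \ref{hyp:quad}, then apply it to examples. Finally we show that the restriction on $\alpha$ cannot be dropped.

\begin{lemma}\label{lem:criterion}
\emph{(i)} Suppose that $\sum_j|R(I,J_j)|\le C|I|^{1/\rho}$ for every $I$ and every partition $(J_j)$ of $[0,1]$. Then both upper bounds of Hypothesis \ref{hyp:quad} hold.

\noindent\emph{(ii)} The assumption in \emph{(i)} follows from Hypothesis \ref{hyp:sign} and $\sigma_I^2\le C|I|^{1/\rho}$. If moreover $R(I,[0,1])\ge c|I|$ for all $I$, then Hypothesis \ref{hyp:quad} holds with $\alpha=1<2/\rho$.
\end{lemma}

\begin{proof}
In (i), the bound on $\kappa_I$ is immediate, and the variance in \eqref{eq:quad} is at most $\sum_ka_k^2\sum_j|R(I_k,I_j)|$. For (ii), refine $(J_j)$ by the endpoints of $I$. The terms with $J_j\subset I$ are non-negative, with sum $\sigma_I^2$. The others are non-positive, with sum $R(I,[0,1])-\sigma_I^2\ge-\sigma_I^2$. So $\sum_j|R(I,J_j)|\le2\sigma_I^2$. The last claim is \eqref{eq:dirichlet} with $t=1$.
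\end{proof}

\begin{example}\label{ex:concave}
Let $\sigma_I^2=F(|I|)$, where $F$ is concave, $F(0)=0$, $F'_-(1)>0$ and $F(u)\le Cu^{1/\rho}$. Hypothesis \ref{hyp:sign} follows from the concavity and monotonicity of $F$, and
\[
2R([s,t],[0,1])=F(t)-F(s)+F(1-s)-F(1-t)\ge2F'_-(1)(t-s).
\]
So all the results of Sections \ref{sec:upper} and \ref{sec:two} apply. This class contains fractional Brownian motions with $H\in(1/4,1/2]$ and their independent sums. It also contains the stationary Fourier series and fractional Ornstein--Uhlenbeck processes of \cite[Section 5]{GOT}, on the time intervals used there and after subtracting $X_0$.
\end{example}

\begin{example}
For bifractional Brownian motion with self-similarity index $\bg\in(1/4,1/2]$, the three assumptions of Lemma \ref{lem:criterion}(ii) are checked in \cite{FGGR} and \cite[Section 5]{GOT}. Again all our results apply.
\end{example}

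\begin{example}
Let $X$ be a fractional Brownian motion with $H\in(1/2,1)$, so that Hypothesis \ref{hyp:sign} fails. All the $R(I,J)$ are non-negative and $R(I,[0,1])\le2|I|$. Hence Lemma \ref{lem:criterion}(i) applies with $\rho=1$.

For the lower bound in \eqref{eq:quad}, put $f=\sum a_k\1_{I_k}$ and $\psi=\sum\psi_k$, with $\psi_k=a_k|I_k|^{2H-1}\1_{I_k}$. For almost every $(u,v)$, at most two of the differences $\psi_k(u)-\psi_k(v)$ are non-zero. Thus
\[
\int_\R|\hat\psi(\xi)|^2|\xi|^{2H-1}d\xi=c\iint_{\R^2}\frac{|\psi(u)-\psi(v)|^2}{|u-v|^{2H}}\,du\,dv\le C\sum_ka_k^2|I_k|^{2H}.
\]
On the other hand $\int f\psi=\sum a_k^2|I_k|^{2H}$, and the variance in \eqref{eq:quad} is $c\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. By Plancherel and Cauchy--Schwarz, \eqref{eq:quad} holds with $\alpha=2H<2/\rho$.

Together with Example \ref{ex:concave}, this shows that Theorem \ref{thm:main} holds for every $H\in(1/4,1)$. If $V_0=0$, self-similarity gives $\dd_t=t^{-H}\dd_1$, and \eqref{eq:LY} becomes
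\[
\frac1{C_\delta t^{nH}}\exp\Big(-(1+\delta)\frac{\dd_1(z,y)^2}{2t^{2H}}\Big)\le p_t(z,y)\le\frac{C_\delta}{t^{nH}}\exp\Big(-(1-\delta)\frac{\dd_1(z,y)^2}{2t^{2H}}\Big).
\]
\end{example}

When $\alpha>2/\rho$, the area of $X$ can be much larger than its increment. The solution then spreads over distances much larger than $\sigma_t$.

\begin{proposition}\label{prop:counter}
Let $\rho\in[1,2)$ and $\alpha>2/\rho$. There are a process $X$ and vector fields on $\R^2$ which satisfy Hypotheses \ref{hyp:standing}, \ref{hyp:sign} and \ref{hyp:quad} with these exponents, and for which no bound
\begin{equation}\label{eq:false}
p_t(0,y)\ge c\,\sigma_t^{-2}e^{-C\dd_t(0,y)^2},\qquad t\in(0,1],\ y\in\R^2,
\end{equation}
holds with $c,C>0$.
\end{proposition}

\begin{proof}
Let $W$ be a Brownian motion and let $b^1,b^2,\dots$ be Brownian bridges on $[0,1]$, extended by zero, all independent. Let $X^1,X^2$ be independent copies of the continuous process
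\[
s\mapsto W_{s^\alpha}+\sum_{j\ge1}2^{-j\bg}\,b^j(2^js-1).
\]
Each summand satisfies Hypothesis \ref{hyp:sign}, hence so does $X$. At most two bridges contribute to an increment $X^1_I$, each with variance at most $2^{-j/\rho}\min(1,2^j|I|)\le|I|^{1/\rho}$. So $\sigma_I^2\le C|I|^{1/\rho}$, and Lemma \ref{lem:criterion} gives the upper bounds of Hypothesis \ref{hyp:quad}. The lower bound comes from the term $W_{s^\alpha}$, because $t^\alpha-s^\alpha\ge(t-s)^\alpha$.

Consider the uniformly elliptic system
\[
dZ^1=dX^1,\qquad dZ^2=(2+\sin Z^1)\,dX^2,\qquad Z_0=0,
\]
at the times $t=2^{1-j}$. At these times all the bridges vanish, so $\sigma_t^2=t^\alpha$. Write $v(f)=\int_0^1f^2-(\int_0^1f)^2$ for the variance of $\int f\,db^1$. The Wiener integral against $X^2$ is continuous for the uniform norm of the integrand. Piecewise linear approximation therefore shows that, given $X^1$, the variable $Z^2_t$ is the Wiener integral of $2+\sin X^1$ over $[0,t]$. It is conditionally Gaussian, with variance
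\[
S_j\ge2^{-j/\rho}\,v(f_j),\qquad f_j(u)=\sin X^1_{2^{-j}(1+u)} .
\]
As $j\to\infty$, the process $2^{j\bg}f_j$ converges in law to $b^1$ in $C([0,1])$, and $v(b^1)>0$ almost surely. Hence $2^{2j/\rho}S_j$ stays away from $0$ in probability. Since $\alpha>2/\rho$, it follows that $\sigma_t^2/S_j\to0$ in probability, and
\[
\PP(|Z_t|\le\sigma_t)\le\EE\big[1\wedge\sigma_tS_j^{-1/2}\big]\longrightarrow0 .
\]
However, \eqref{eq:dbound} gives $\dd_t(0,y)\le C$ for $|y|\le\sigma_t$. So \eqref{eq:false} would bound this probability below by a positive constant.
\end{proof}

\end{document}
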